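\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\title{\bf A short proof of the existence of the random attractor for the 3D viscous primitive equations driven by fractional noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~Zhou proved that the three-dimensional primitive equations in a cylinder, with non-periodic boundary conditions and additive infinite-dimensional fractional noise, have a random attractor in the strong topology of $H^1$. We give a short proof of this theorem, including the global well-posedness on which it rests. From the solution we subtract the difference between the noise path and a polygonal interpolation of it. This difference is small at all times, so the noise becomes a harmless forcing term, and no stochastic integral or Ornstein--Uhlenbeck process is needed. Velocity and temperature are then estimated together, as one vector, with four multipliers. Uniqueness, continuity and compactness all come from the equation for the difference of two solutions. The proof covers every Hurst parameter in $(0,1)$ and every positive Robin coefficient, and it asks less of the covariance of the noise.
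\end{abstract}

\noindent{\it Keywords:} Primitive equations, Fractional noise, Random attractor

\noindent{\it Mathematics Subject Classification:} 60H15, 35Q35, 37L55.

\section{Introduction}

Let $M\subset\R^2$ be a smooth bounded domain and let $\mho=M\times(-1,0)$, with top $\Gamma_u$, bottom $\Gamma_b$ and side $\Gamma_s$. We write $\nabla$ and $\Delta$ for the horizontal gradient and Laplacian, and put $D=(\nabla,\partial_z)$ and $L=-\Delta-\partial_{zz}$. The stochastic primitive equations (PEs) for the horizontal velocity $v$, the temperature $T$ and the pressure $p_s=p_s(x,y,t)$ are
\begin{align}
&\partial_tv+Lv+(v\cdot\nabla)v+w(v)\partial_zv+fv^\perp+\nabla p_s-\int_{-1}^z\nabla T\,dz'=\dot W^H_1,\label{pe1}\\
&\partial_tT+LT+v\cdot\nabla T+w(v)\partial_zT=Q+\dot W^H_2.\label{pe2}
\end{align}
Here $w(v)=-\int_{-1}^z\nabla\cdot v\,dz'$ is the vertical velocity, $v^\perp=(-v_2,v_1)$, $f=f_0(\beta+y)$ is the Coriolis parameter, $Q$ is a time-independent heat source, and $W_1^H,W_2^H$ are fractional Wiener processes with Hurst parameter $H$. With $\alpha>0$ and $n$ the outer normal, the boundary and initial conditions are
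\begin{align}
&\partial_zv=0,\ \ w(v)=0\ \text{ on }\Gamma_u\cup\Gamma_b,\qquad v\cdot n=0,\ \ \partial_nv\times n=0\ \text{ on }\Gamma_s,\label{bc1}\\
&\partial_zT+\alpha T=0\ \text{ on }\Gamma_u,\qquad \partial_nT=0\ \text{ on }\Gamma_b\cup\Gamma_s,\label{bc2}\\
&(v,T)|_{t=s}=\xi.\label{ic}
\end{align}
The depth and the viscosities are normalized to $1$, as in \cite{Z}.

For the deterministic equations, weak solutions were constructed by Lions, Temam and Wang \cite{LTW}, and local strong solutions by Guill\'en-Gonz\'alez, Masmoudi and Rodr\'iguez-Bellido \cite{GMR}. Cao and Titi \cite{CT} showed that strong solutions are global. They exploited the fact that $p_s$ does not depend on $z$, by splitting $v$ into its vertical mean and a fluctuation. Other proofs are due to Kobelkov \cite{Ko}, Kukavica and Ziane \cite{KZ}, and Hieber and Kashiwabara \cite{HK}. Under periodic lateral conditions one can estimate the whole velocity in $L^q$ directly; see Cao, Li and Titi \cite{CLT}, Li and Titi \cite{LT}, and Kashiwabara \cite{Ka}. The global attractor was obtained by Ju \cite{J}.

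For additive white noise, Guo and Huang \cite{GH} proved global well-posedness and found an attractor for the weak topology of $H^1$. Multiplicative noise was treated in \cite{DGTZ}. Zhou \cite[Theorem 3.1]{Z} obtained a random attractor for the strong topology of $H^1$, for the system \eqref{pe1}--\eqref{ic} with $H>\frac12$ and $\alpha>\frac18$. Related results for the moist atmosphere and for linear multiplicative noise appear in \cite{WZ,ZZ}. Our purpose is to prove Zhou's theorem more simply. There are three difficulties.

The first is the noise. Following Crauel and Flandoli \cite{CF}, Zhou subtracts a strongly damped Ornstein--Uhlenbeck process. Its regularity, moments and growth are estimated by fractional calculus, and the ergodic theorem shows that it is small on average. We write the noise path as $\Phi+Z$, where $\Phi$ is a polygonal interpolation so fine that $Z$ is small at \emph{every} time, and we subtract $Z$. The price is a force $\dot\Phi$. It grows only polynomially in the past, so the exponential damping defeats it. This is an analogue in time of Hopf's extension of boundary data \cite{Ho}. Subtracting the path itself goes back to Bensoussan and Temam \cite{BT}, and random partitions that keep a fractional noise small are used, in another way, in \cite{GGS}.

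The second is the $H^1$ bound. In \cite{Z} it is a chain of seven estimates modelled on \cite{CT}. Each has its own noise terms, and the chain is run a second time to obtain absorption. We estimate the noise terms once, and then test the equation for the three-component unknown $Y=(v,T)-Z$ with a weighted copy of $Y$, with $|Y|^2Y$, with $-\partial_{zz}Y$ and with $AY$, where $A$ is the viscous operator. For the periodic, unforced equations without temperature, this sequence of estimates is that of \cite[Section 3]{LT}. Controlling the third step by the dissipation of the second is taken from \cite{HK,Ka}. What we add is that the full problem needs no further step. The temperature can be carried along as a third component, an arbitrary square-integrable force is allowed, and the curved wall changes the pressure only by a term of first order.

The third is compactness. In \cite{J,Z} it comes from bounds on time derivatives, the Aubin--Lions lemma and continuity in the data. We observe that the inequalities which give uniqueness and continuity also make the solution operator Lipschitz from $L^2$ to $H^1$ on bounded sets of $H^1$. Compactness follows at once. Such smoothing estimates are standard in the theory of exponential attractors \cite{EMZ}. For deterministic PEs see You and Li \cite{YL}, and the related squeezing property of Chueshov \cite{Ch}.

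Besides textbook inequalities we quote three results: linear elliptic regularity in the planar domain $M$, Kolmogorov's continuity criterion, and the abstract attractor theorem of \cite{CDF}, which is also the last step in \cite{Z}. No result on the nonlinear PEs is assumed.

Section 2 contains the preliminaries. The main result is stated in Section 3 and proved in Section 4. Section 5, which depends only on Section 2, gives local existence and the a priori estimates. Constants $C$ and $c$ are positive and depend only on $M,f,\alpha$ and $Q$.

\section{Preliminaries}

We denote by $|\cdot|_p$ the norm of $L^p(\mho)$, by $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(\mho)$, and by $\bar g=\int_{-1}^0g\,dz$ the vertical mean. Let $\cH$ be the orthogonal complement of $\{(\nabla q,0):q\in H^1(M)\}$ in $L^2(\mho)^3$, and let $P$ be the orthogonal projection onto $\cH$. Thus
\begin{equation}\label{proj}
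(I-P)g\ \text{ does not depend on }z,\qquad (I-P)g=(I-P)\bar g .
\end{equation}
The phase space is
\[
\cV=\{U=(v,T)\in H^1(\mho)^3:\ \nabla\cdot\bar v=0,\ \ v\cdot n=0\text{ on }\Gamma_s\},\qquad
\|U\|_1^2=|DU|_2^2+\alpha\int_{\Gamma_u}T^2 .
\]
By Poincar\'e's inequality this norm is equivalent to the $H^1$ norm. Let $A=A_1\oplus A_2$ be the positive self-adjoint operator in $\cH$ associated with $\|\cdot\|_1^2$. We put $\|U\|_m=|A^{m/2}U|_2$ and $E=D(A^{3/2})$. The spaces $\cH,\cV$ and the operators $A_j$ are those of \cite{Z}.

The form $\int_M|\nabla g|^2$ defines three planar operators: $\mathsf a_0$ on divergence-free vector fields tangent to $\partial M$, $\mathsf a_1$ on all tangent vector fields, and $\mathsf a_2$ on scalar functions. They are the Stokes operator with slip condition, the vector Laplacian with slip condition, and the Neumann Laplacian. We use their classical regularity in the form
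\begin{equation}\label{planar}
\|g\|_{H^m(M)}\le C_m|(1+\mathsf a_j)^{m/2}g|_{L^2(M)},\qquad m=0,1,2,\dots
\end{equation}
See \cite{ADN}, and \cite{Ke,Me} for the slip Stokes problem. (For $\mathsf a_1$, the normal and tangential components solve, near $\partial M$, scalar Dirichlet and Neumann problems coupled by lower-order terms.) In particular the eigenfunctions are smooth and satisfy the lateral conditions in \eqref{bc1}--\eqref{bc2}.

\begin{lemma}\label{lin}
We have $\|U\|_{H^m}\le C\|U\|_m$ for $m\le3$, and hence $E\subset W^{1,\infty}(\mho)^3$. Every $U\in D(A)$ satisfies \eqref{bc1}--\eqref{bc2} and $AU=PLU$. Moreover $\Lambda U:=-U_{zz}$ belongs to $\cH$, and
\begin{gather}
|U_z|_2^2\le\langle\Lambda U,U\rangle\le\|U\|_1^2,\qquad |DU_z|_2^2\le\langle AU,\Lambda U\rangle,\label{vert}\\
|(I-P)LU|_2\le C\|U\|_1.\label{wall}
\end{gather}
\end{lemma}

\begin{proof}
Let $\phi_j$ run through an orthonormal eigenbasis of $\mathsf a_j$. The smooth functions
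\[
(\phi_0,0),\qquad(\phi_1\cos\mu z,0)\ \ (\mu=\pi,2\pi,\dots),\qquad(0,\phi_2\cos\mu(z+1))\ \ (\mu>0,\ \mu\tan\mu=\alpha)
\]
form an orthogonal basis of $\cH$ and satisfy \eqref{bc1}--\eqref{bc2}. Put $\mu=0$ for the first family. Each function is an eigenfunction of $\Lambda$ with eigenvalue $\mu^2$, and of $A$ with eigenvalue $\nu+\mu^2$, where $\nu$ is the eigenvalue of $\phi_j$. By density it suffices to prove the lemma for finite combinations $U$, for which $AU=PLU$ is Green's formula.

Any combination $\chi(z)$ of the cosines of one family satisfies $\int|\chi'|^2\le-\int\chi''\chi$. So, if $c_{\nu\mu}$ are the coefficients of $U$ in the normalized basis, orthogonality and \eqref{planar} give
\[
|\nabla^i\partial_z^kU|_2^2\le C\sum(1+\nu)^i\mu^{2k}c_{\nu\mu}^2\le C\|U\|_{i+k}^2\qquad(i+k\le3).
\]
Since $\partial_nU\cdot U_{zz}=0$ on $\Gamma_s$, integration by parts gives
\[
\langle\Lambda U,U\rangle=|U_z|_2^2+\alpha\int_{\Gamma_u}T^2,\qquad
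\langle LU,\Lambda U\rangle=|DU_z|_2^2+\alpha\int_{\Gamma_u}|\nabla T|^2,
\]
and \eqref{vert} follows.

For \eqref{wall}, let $\zeta=\partial_x\bar v_2-\partial_y\bar v_1$, so that $\overline{Lv}=-\Delta\bar v=-\nabla^\perp\zeta$. With $\tau=n^\perp$, the slip conditions give the familiar identity (cf.\ \cite{Ke})
\[
\zeta=\tau\cdot\partial_n\bar v-n\cdot\partial_\tau\bar v=\bar v\cdot\partial_\tau n\quad\text{on }\partial M .
\]
Extend $\partial_\tau n$ to a smooth field $k$ on $\overline M$. Then $\zeta-k\cdot\bar v\in H^1_0(M)$, so $\nabla^\perp(\zeta-k\cdot\bar v)$ is orthogonal to all gradients. By \eqref{proj}, $|(I-P)LU|_2\le|\nabla(k\cdot\bar v)|_2\le C\|U\|_1$.
\end{proof}

For $U=(v,T)\in\cV$ and a scalar or vector function $V$, set
\[
b(U,V)=v\cdot\nabla V+w(v)V_z,\qquad RU=P\Big(fv^\perp-\int_{-1}^z\nabla T\,dz',\ 0\Big).
\]
Clearly $|RU|_2\le C\|U\|_1$. To estimate $b$ we use the anisotropic norms
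\[
|g|_*=\Big(\int_{-1}^0|g(\cdot,z)|_{L^4(M)}^2\,dz\Big)^{1/2},\qquad[U]=|U|_*+|DU|_* .
\]
They satisfy $|g|_2\le C|g|_*$ and $\|U\|_1\le C[U]$. Ladyzhenskaya's inequality on each horizontal slice gives
\begin{equation}\label{lady}
|g|_*^2\le C|g|_2\|g\|_{H^1},\qquad[U]^2\le C\|U\|_{H^1}\|U\|_{H^2}.
\end{equation}
The next lemma is a form of the usual anisotropic estimates (cf.\ \cite{GMR,CT}).

\begin{lemma}\label{nonlin}
For $U=(v,T)\in\cV$, and whenever the right-hand sides are finite,
\begin{gather}
|b(U,V)|_2\le C[U][V],\qquad|w(v)V_z|_2\le C[U]\,|V_z|_*,\label{b1}\\
|\langle b(U,V),U\rangle|\le C\|U\|_1[V]\,|U|_*,\label{b2}\\
|b(U,Z)|_2+|b(Z,U)|_2\le C\|Z\|_3\|U\|_1\qquad(Z\in E).\label{b3}
\end{gather}
If also $U\in H^2(\mho)^3$, then
\begin{equation}\label{cancel}
\int_\mho b(U,\psi)=0\qquad\text{for all }\psi\in W^{1,3/2}(\mho).
\end{equation}
\end{lemma}

\begin{proof}
The function $m=\overline{|U|+|DU|}$ does not depend on $z$, and $|v|+|w(v)|\le3m$ pointwise. Its norms in $L^2(M)$, $L^4(M)$ and $L^\infty(M)$ are at most $C\|U\|_1$, $[U]$ and $C\|U\|_3$, respectively. Now \eqref{b1}--\eqref{b3} follow from H\"older's inequality on each slice and $|DZ|_\infty\le C\|Z\|_3$. If $U\in H^2$, the field $(v,w(v))$ is in $H^1\subset L^6$, is divergence free and is tangent to $\partial\mho$. This gives \eqref{cancel}.
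\end{proof}

Let $\xi\in\cV$ and $F\in L^2(s,t;\cH)$. Tested against the eigenfunctions of $A$, the linear problem
\begin{equation}\label{heat}
\partial_tY+AY=F,\qquad Y(s)=\xi,
\end{equation}
is a sequence of scalar equations. Solving them and summing, we find that it has exactly one solution, and that
\begin{equation}\label{maxreg}
Y\in C([s,t];\cV)\cap L^2(s,t;D(A))\cap H^1(s,t;\cH),\qquad\frac{d}{dt}\|Y\|_1^2+\|Y\|_2^2\le|F|_2^2 .
\end{equation}

We turn to the noise. For $j=1,2$ let $(e_{i,j})_{i\ge1}$ be an orthonormal eigenbasis of $A_j$, with eigenvalues $\gamma_{i,j}$. Let $(B^H_{i,j})_{i\ge1}$ be independent two-sided fractional Brownian motions with Hurst parameter $H\in(0,1)$. The two families may be independent or may coincide. Put $W=(W_1^H,W_2^H)$, where $W_j^H=\sum_i\lambda_{i,j}^{1/2}B^H_{i,j}e_{i,j}$ with $\lambda_{i,j}\ge0$. We assume
\begin{equation}\label{cov}
\Sigma:=\sum_{i,j}\lambda_{i,j}\gamma_{i,j}^3<\infty .
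\end{equation}
Then $W$ is a centred Gaussian process in $E$ with stationary increments, and $\mathbb E\|W(t)-W(s)\|_3^2=\Sigma|t-s|^{2H}$. Since all Gaussian moments are comparable, Kolmogorov's criterion \cite[Theorem I.2.1]{RY} gives a continuous version with
\begin{equation}\label{kolm}
\mathbb E\sup_{0\le s<t\le1}\frac{\|W(t)-W(s)\|_3}{(t-s)^{H/2}}<\infty .
\end{equation}
Let $\mathbb P$ be its law on $\Omega=\{\omega\in C(\R;E):\omega(0)=0\}$, with the topology of locally uniform convergence. The shifts $\vartheta_t\omega=\omega(t+\cdot)-\omega(t)$ form a continuous flow that preserves $\mathbb P$. In the space $C_0(\R;\cV)$ used in \cite{Z}, our $\Omega$ is a shift-invariant Borel subset of full measure.

\begin{definition}\label{strong}
Let $\omega\in\Omega$, $\xi\in\cV$ and $\mathbf Q=(0,Q)$. A \emph{strong solution} of \eqref{pe1}--\eqref{ic} on $[s,t]$ is a function $U\in C([s,t];\cV)\cap L^2(s,t;H^2(\mho)^3)$ such that, for all $r\in[s,t]$ and $\phi\in D(A)$,
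\[
\langle U(r),\phi\rangle+\int_s^r\big(\langle U,A\phi\rangle+\langle b(U,U)+RU-\mathbf Q,\phi\rangle\big)\,dr'=\langle\xi+\omega(r)-\omega(s),\phi\rangle .
\]
\end{definition}

In the next definition $\delta\in(0,1]$ is a small non-random constant, which is fixed in Section \ref{L2}.

\begin{definition}\label{split}
A \emph{splitting} of $\omega$ on an interval is a decomposition $\omega=\Phi+Z$, where $\Phi$ is continuous and piecewise affine with values in $E$, and $\|Z(r)\|_3<\delta$ for every $r$ in the interval.
\end{definition}

On a compact interval splittings exist, by uniform continuity. Given one, $U$ is a strong solution if and only if $Y=U-Z$ has the regularity \eqref{maxreg}, $Y(s)=\xi-Z(s)$, and
\begin{equation}\label{Yeq}
\partial_tY+AY=N(Y):=\mathbf Q+\dot\Phi-AZ-Pb(Y+Z,Y+Z)-R(Y+Z).
\end{equation}
Indeed, Definition \ref{strong} is the weak form of \eqref{Yeq}, and $N(Y)\in L^2(s,t;\cH)$ by \eqref{lady} and \eqref{b1}.

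Finally we recall the abstract theory. Let $X$ be a Polish space, and let $(\vartheta_t)$ be a measurable, measure-preserving flow on a probability space. Consider maps $S(t,s;\omega):X\to X$, $s\le t$, with the following properties:
\begin{itemize}
\item[(i)] $S(t,r;\omega)S(r,s;\omega)=S(t,s;\omega)$ for $s\le r\le t$;
\item[(ii)] $\xi\mapsto S(t,s;\omega)\xi$ is continuous;
\item[(iii)] $\omega\mapsto S(t,s;\omega)\xi$ is measurable;
\item[(iv)] $s\mapsto S(t,s;\omega)\xi$ is right continuous;
\item[(v)] $S(t,s;\omega)=S(t-s,0;\vartheta_s\omega)$.
\end{itemize}
Let $d$ be the Hausdorff semidistance. A set $\mathcal K$ is \emph{attracting} at time $t$ if $d(S(t,s;\omega)B,\mathcal K)\to0$ as $s\to-\infty$ for every bounded $B\subset X$. It is \emph{absorbing} if, for every such $B$, it contains $S(t,s;\omega)B$ for all sufficiently negative $s$. Put
\begin{equation}\label{attr}
\cA(B,\omega)=\bigcap_{r\le0}\overline{\bigcup_{s\le r}S(0,s;\omega)B},\qquad\cA(\omega)=\overline{\bigcup_{B\text{ bounded}}\cA(B,\omega)} .
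\end{equation}

\begin{theorem}[Crauel, Debussche and Flandoli {\cite[Theorem 2.2]{CDF}}]\label{cdf}
Suppose that {\rm(i)--(v)} hold and that almost surely there is a compact attracting set $\mathcal K(\omega)$ at time $0$. Then, almost surely:
\begin{itemize}
\item[\rm(1)] $\cA(\omega)$ is a nonempty compact subset of $\mathcal K(\omega)$, and it is connected if $X$ is;
\item[\rm(2)] $\cA$ is measurable;
\item[\rm(3)] $S(t,s;\omega)\cA(\vartheta_s\omega)=\cA(\vartheta_t\omega)$ for $s\le t$;
\item[\rm(4)] $\cA(\vartheta_t\omega)$ is the smallest closed attracting set at time $t$.
\end{itemize}
Furthermore:
\begin{itemize}
\item[\rm(5)] for bounded $B$, $d(S(t,s;\omega)B,\cA(\vartheta_t\omega))\to0$ in probability as $t\to\infty$.
\end{itemize}
If $(\vartheta_t)$ is ergodic, then also:
\begin{itemize}
\item[\rm(6)] there is a bounded set $B$ with $\cA(\omega)=\cA(B,\omega)$ almost surely;
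\item[\rm(7)] $\cA$ is the largest measurable compact set with the invariance property {\rm(3)}.
\end{itemize}
\end{theorem}

The set $\cA$ is called the \emph{random attractor}.

\section{Main Result}

\begin{theorem}\label{main}
Let $Q\in L^2(\mho)$, $\alpha>0$ and $H\in(0,1)$, and assume \eqref{cov}. Then the solution operator $S(t,s;\omega)\xi=(v(t),T(t))$ of \eqref{pe1}--\eqref{ic} satisfies {\rm(i)--(v)} in $X=\cV$. Almost surely it has an absorbing set $\mathcal B(0,\omega)$ at time $0$ that is compact in $\cV$. The set $\cA(\omega)$ in \eqref{attr} is the random attractor, and it has all the properties {\rm(1)--(7)} of Theorem \ref{cdf}.
\end{theorem}

The solution operator is provided by the following deterministic statement.

\begin{theorem}\label{wp}
Let $Q\in L^2(\mho)$ and $\alpha>0$. For all $\omega\in\Omega$, $\xi\in\cV$ and $s<t$, problem \eqref{pe1}--\eqref{ic} has exactly one strong solution on $[s,t]$. The map $(\xi,\omega)\mapsto S(t,s;\omega)\xi$ is continuous from $\cV\times\Omega$ to $\cV$. For every $\rho>0$ there is $K=K(\rho,\omega)$ such that
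\begin{equation}\label{smooth}
\|S(t,s;\omega)\xi-S(t,s;\omega)\tilde\xi\|_1\le K\min\big\{\|\xi-\tilde\xi\|_1,\ (t-s)^{-1/2}|\xi-\tilde\xi|_2\big\}
\end{equation}
whenever $-\rho\le s<t\le\rho$ and $\|\xi\|_1,\|\tilde\xi\|_1\le\rho$.
\end{theorem}

\begin{Rem}\ \\
{\bf(1)} Theorem 3.1 of \cite{Z} assumes $H>\frac12$, $\alpha>\frac18$ and $\sum_i\lambda_{i,j}^{1/2}\gamma_{i,j}^{5/2}<\infty$ for $j=1,2$. The last condition gives $\sum\lambda_{i,j}\gamma_{i,j}^5<\infty$ and hence \eqref{cov}. So Theorem \ref{main} contains that theorem. Like the ``compact absorbing ball'' of \cite{Z}, our $\mathcal B(0,\omega)$ is the closure of the image of a ball under $S(0,-1;\omega)$.\\
{\bf(2)} Definition \ref{strong} makes no reference to a splitting. The splitting is only a tool for estimates, and it need not be stationary or adapted. The solution itself is adapted, since $S(t,s;\omega)\xi$ is a continuous function of the increments of $\omega$ on $[s,t]$.\\
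{\bf(3)} In Theorem \ref{wp} the noise is measured in $E$. The auxiliary Theorem 3.2 of \cite{Z} also asserts Lipschitz dependence on the noise measured in $\cV$. That assertion is not part of the attractor theorem, and we neither use nor prove it.
\end{Rem}

\section{Proof Of Main Result}

We use two results from the appendix: local existence (Proposition \ref{local}) and the a priori bounds \eqref{energy} and \eqref{H1} (Proposition \ref{apriori}).

\subsection{Proof Of Theorem \ref{wp}}

{\bf Step 1: differences of solutions.} Let $U,\tilde U$ be strong solutions on $[s,t]$ with data $(\xi,\omega)$ and $(\tilde\xi,\tilde\omega)$. Put $\eta=\omega-\tilde\omega$ and $a=1+[U]+[\tilde U]$. By \eqref{lady}, $a\in L^4(s,t)$. The function $V=U-\tilde U-\eta$ solves \eqref{heat} with
\[
F=-Pb(V+\eta,U)-Pb(\tilde U,V+\eta)-R(V+\eta)-A\eta .
\]
By \eqref{b1} and \eqref{lady}, $|F|_2^2\le Ca^2(\|V\|_1\|V\|_2+\|\eta\|_2^2)$. Hence \eqref{maxreg} and Young's inequality give
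\begin{equation}\label{d1}
\frac{d}{dt}\|V\|_1^2\le Ca^4\big(\|V\|_1^2+\|\eta\|_2^2\big).
\end{equation}
By Gronwall's inequality, strong solutions are unique.

Now let $\eta=0$. Then $\langle b(\tilde U,V),V\rangle=0$ by \eqref{cancel}. So \eqref{b2} and \eqref{lady} give $\langle F,V\rangle\le Ca\|V\|_1|V|_*\le Ca\|V\|_1^{3/2}|V|_2^{1/2}$, and therefore
\[
\frac{d}{dt}|V|_2^2+\|V\|_1^2\le Ca^4|V|_2^2 .
\]
Together with \eqref{d1}, this shows that
\begin{equation}\label{d2}
\Psi(r):=|V(r)|_2^2+(r-s)\|V(r)\|_1^2\quad\text{satisfies}\quad\dot\Psi\le Ca^4\Psi .
\end{equation}

\noindent{\bf Step 2: global existence.} By Proposition \ref{local} and uniqueness, there is a strong solution on a maximal interval $[s,t_*)$. Suppose that $t_*<\infty$, and fix a splitting on $[s,t_*]$. By \eqref{H1}, $[U]\in L^4(s,t_*)$. By \eqref{b1}, the right-hand side of \eqref{Yeq} then lies in $L^2(s,t_*;\cH)$. By \eqref{maxreg}, $U$ extends to a strong solution on $[s,t_*]$. Proposition \ref{local} continues it beyond $t_*$, a contradiction.

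\medskip\noindent{\bf Step 3: dependence on the data.} Fix a splitting $\omega=\Phi+Z$ on $[-\rho,\rho]$. Since $\max\|Z\|_3<\delta$, the same $\Phi$ splits every $\tilde\omega$ in a neighbourhood of $\omega$. For such $\tilde\omega$, for $[s,t]\subset[-\rho,\rho]$ and for $\|\xi\|_1,\|\tilde\xi\|_1\le\rho$, estimate \eqref{H1} bounds $\int_s^ta^4$ by a constant that depends only on $\rho$ and $\omega$. Gronwall's inequality applied to \eqref{d1} gives the joint continuity and the first bound in \eqref{smooth}. Applied to \eqref{d2}, it gives the second bound.\qed

\subsection{Growth Property And Ergodicity Of The Noise}

\begin{lemma}\label{growth}
Almost every $\omega$ has a splitting on $(-\infty,0]$ such that $|\dot\Phi(r)|_2$ grows at most polynomially as $r\to-\infty$.
\end{lemma}

\begin{proof}
Let $\sigma=H/2$. For $k\ge1$ let $h_k$ be the $\sigma$-H\"older seminorm of $\omega:[-k,-k+1]\to E$. By \eqref{kolm} and shift invariance, $\mathbb E\sum k^{-2}h_k<\infty$. Hence $h_k=O(k^2)$ almost surely. Let $n_k$ be the least integer greater than $(h_k/\delta)^{1/\sigma}$. Divide $[-k,-k+1]$ into $n_k$ equal parts, and let $\Phi$ interpolate $\omega$ linearly between the nodes. Each $\Phi(r)$ is a convex combination of the values of $\omega$ at the two neighbouring nodes. So on this interval
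\[
\|\omega-\Phi\|_3\le h_kn_k^{-\sigma}<\delta,\qquad\|\dot\Phi\|_3\le h_kn_k^{1-\sigma}\le\delta n_k=O(k^{2/\sigma}).\qedhere
\]
\end{proof}

The next fact is known (see \cite{MS}). It is needed only for properties (6) and (7).

\begin{lemma}\label{erg}
The flow $(\vartheta_t)$ is mixing, and hence ergodic.
\end{lemma}

\begin{proof}
A finite family of coordinates $\langle\omega(t_i),\phi_i\rangle$ and the shifted family $\langle\vartheta_t\omega(t_i),\phi_i\rangle$ are jointly Gaussian. Their cross-covariances are multiples of second differences of $|t|^{2H}$, so they are $O(|t|^{2H-2})$ and tend to $0$ as $|t|\to\infty$. Hence $\mathbb E[\varphi\cdot\psi\circ\vartheta_t]\to\mathbb E\varphi\,\mathbb E\psi$ for bounded continuous functions $\varphi,\psi$ of finitely many coordinates. Such functions are dense in $L^2(\mathbb P)$.
\end{proof}

\subsection{Proof Of Theorem \ref{main}}

Properties (i) and (v) follow from Definition \ref{strong} and uniqueness. Properties (ii) and (iii) follow from the continuity in Theorem \ref{wp}. For (iv), let $r\downarrow s$ with $r<t$. By (i) and \eqref{smooth},
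\[
\|S(t,r;\omega)\xi-S(t,s;\omega)\xi\|_1\le K\|\xi-S(r,s;\omega)\xi\|_1\longrightarrow0 .
\]

Fix $\omega$ and a splitting as in Lemma \ref{growth}. With $c$ as in \eqref{energy},
\[
I(\omega):=\int_{-\infty}^0e^{cr}\big(1+|\dot\Phi(r)|_2^2\big)\,dr<\infty .
\]
Given a bounded set $B\subset\cV$, choose $s_B\le-2$ such that $e^{cs_B}(1+|\xi|_2^2)\le1$ for all $\xi\in B$. Let $s\le s_B$, $\xi\in B$ and $U=S(\cdot,s;\omega)\xi$. By \eqref{energy},
\[
1+\int_{-2}^{-1}\big(\|U\|_1^2+|\dot\Phi|_2^2\big)\,dr\le\rho(\omega):=C\big(1+I(\omega)\big).
\]
In particular $\|U(s_0)\|_1^2\le\rho(\omega)$ at some time $s_0\in(-2,-1)$. Estimate \eqref{H1} on $[s_0,-1]$ now gives $\|U(-1)\|_1\le K_0(\rho(\omega))$, a bound that does not depend on $B$. Therefore
\[
\mathcal B(0,\omega):=\overline{S(0,-1;\omega)\{\xi\in\cV:\|\xi\|_1\le K_0(\rho(\omega))\}}
\]
is absorbing at time $0$. It is measurable, because the radius is measurable and $S$ is jointly continuous.

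Every sequence in a ball of $\cV$ has a subsequence that is Cauchy in $L^2$. By the second bound in \eqref{smooth}, the image of this subsequence under $S(0,-1;\omega)$ is Cauchy in $\cV$. So $\mathcal B(0,\omega)$ is compact in $\cV$. Theorem \ref{cdf} and Lemma \ref{erg} give (1)--(7).\qed

\section{Appendix: A Priori Estimates}

\subsection{Local Existence Of Strong Solutions}

We use a contraction argument of Fujita--Kato type (cf.\ \cite{HK}).

\begin{proposition}\label{local}
For all $\omega\in\Omega$, $s\in\R$ and $\xi\in\cV$, there is a strong solution on $[s,s+\tau]$ for some $\tau>0$.
\end{proposition}

\begin{proof}
Fix a splitting on $[s,s+1]$ and let $\tau\le1$. Let $\mathcal X$ be the Banach space of functions $Y:(s,s+\tau)\to\cV$ with finite norm $\|Y\|_{\mathcal X}=(\int_s^{s+\tau}[Y]^4)^{1/4}$. By \eqref{maxreg} and \eqref{lady}, the solution of \eqref{heat} satisfies
\[
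\|Y\|_{\mathcal X}\le C\big(\|Y(s)\|_1+\|F\|_{L^2(s,s+\tau;\cH)}\big),
\]
with $C$ independent of $\tau$. For $Y\in\mathcal X$, let $\mathcal TY$ solve \eqref{heat} with force $N(Y)$ and initial value $\xi-Z(s)$. We have $\|Z\|_{\mathcal X}\le C\tau^{1/4}$. So by \eqref{b1}, on the ball $\|Y\|_{\mathcal X}\le\varepsilon$,
\[
\|\mathcal TY-\mathcal T\tilde Y\|_{\mathcal X}\le C(\varepsilon+\tau^{1/4})\|Y-\tilde Y\|_{\mathcal X}.
\]
Choose $\varepsilon$ and $\tau$ so that the factor is at most $\frac12$. Since $\mathcal T0$ is one fixed function with $[\mathcal T0]\in L^4(s,s+1)$, we can decrease $\tau$ until $\|\mathcal T0\|_{\mathcal X}\le\varepsilon/2$. Then $\mathcal T$ is a contraction of the ball into itself. Its fixed point solves \eqref{Yeq} and has the regularity \eqref{maxreg}.
\end{proof}

\subsection{A Priori Estimates For The Global Existence Of Strong Solutions}

\begin{proposition}\label{apriori}
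There are $\delta\in(0,1]$, $c>0$ and a nondecreasing function $K_0$, depending only on $M,f,\alpha$ and $Q$, with the following property. Let $U$ be a strong solution on $[s,t]$, and let $\omega=\Phi+Z$ be a splitting on $[s,t]$. Then
\begin{equation}\label{energy}
\int_s^te^{cr}\|U\|_1^2\,dr\le Ce^{cs}\big(1+|U(s)|_2^2\big)+C\int_s^te^{cr}\big(1+|\dot\Phi|_2^2\big)\,dr .
\end{equation}
If each of $t-s$, $\|U(s)\|_1^2$ and $\int_s^t|\dot\Phi|_2^2\,dr$ is at most $\rho$, then
\begin{equation}\label{H1}
\sup_{[s,t]}\|U\|_1+\int_s^t[U]^4\,dr\le K_0(\rho).
\end{equation}
\end{proposition}

The proof occupies the rest of the paper. Since $\|Z\|_3\le1$, it suffices to prove both estimates with $Y=U-Z=(u,\theta)$ on the left. Write \eqref{Yeq} as
\begin{equation}\label{forced}
\partial_tY+AY+Pb(Y,Y)=G-RY=:F,
\end{equation}
where $G=\mathbf Q+\dot\Phi-AZ-RZ-P\big(b(Z,Z)+b(Y,Z)+b(Z,Y)\big)$. By \eqref{b3},
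\begin{equation}\label{G}
|G|_2\le C\delta\|Y\|_1+C+|\dot\Phi|_2,
\end{equation}
with $C$ independent of $\delta\le1$. This is the only estimate of the noise terms that we need.

All the computations below are justified by \eqref{maxreg}. The chain rule for the quadratic functionals follows by expansion in the basis of Lemma \ref{lin}. For $|Y|_4^4$ it follows by mollification in time, since $Y\in H^1(s,t;L^2)\cap C([s,t];L^6)$.

\subsubsection{$L^2$ estimate}\label{L2}

By Poincar\'e's and Young's inequalities, there is a constant $\kappa>1$ such that
\[
\Big|\Big\langle u,\int_{-1}^z\nabla\theta\,dz'\Big\rangle\Big|\le|u|_2|\nabla\theta|_2\le\tfrac12|Du|_2^2+(\kappa-1)|D\theta|_2^2 .
\]
Test \eqref{forced} with $(u,\kappa\theta)$. The Coriolis term vanishes pointwise, and the transport term vanishes by \eqref{cancel}. For $\mathcal E=|u|_2^2+\kappa|\theta|_2^2$ we obtain, using \eqref{G},
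\[
\dot{\mathcal E}+\|Y\|_1^2\le2\kappa|G|_2|Y|_2\le\big(C_1\delta+\tfrac14\big)\|Y\|_1^2+C\big(1+|\dot\Phi|_2^2\big).
\]
We now fix $\delta=\min\{1,1/(4C_1)\}$, and choose $c$ so that $c\,\mathcal E\le\frac14\|Y\|_1^2$. Then
\[
\dot{\mathcal E}+c\,\mathcal E+\tfrac14\|Y\|_1^2\le C\big(1+|\dot\Phi|_2^2\big).
\]
Multiplying by $e^{cr}$ and integrating gives \eqref{energy}.

From now on we assume the hypotheses of \eqref{H1}, and $K$ denotes constants that may also depend, in a nondecreasing way, on $\rho$. By \eqref{energy} and \eqref{G},
\begin{equation}\label{g}
g:=1+\|Y\|_1^2+|F|_2^2\quad\text{satisfies}\quad\int_s^tg\,dr\le K .
\end{equation}

\subsubsection{$L^4$ estimate}

Put $J=\big|\,|Y|\,|DY|\,\big|_2$. Without the projection, \eqref{forced} reads
\[
\partial_tY+LY+b(Y,Y)=F+\Pi,\qquad\Pi=(I-P)\big(LY+b(Y,Y)\big).
\]
Integration by parts in $z$ gives $\overline{b(Y,Y)}=\overline{u\cdot\nabla Y+(\nabla\cdot u)Y}$. So by \eqref{proj} and \eqref{wall}, the pressure term $\Pi$ does not depend on $z$, and
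\[
|\Pi|_2\le C\big(\|Y\|_1+J\big).
\]
Test the equation with $|Y|^2Y$. The transport term vanishes by \eqref{cancel} with $\psi=|Y|^4$. The boundary conditions give $\partial_nY\cdot Y\le0$ on $\partial\mho$, so that $\langle LY,|Y|^2Y\rangle\ge J^2$. Thus
\[
\frac14\frac{d}{dt}|Y|_4^4+J^2\le\int_\mho|F|\,|Y|^3+\int_\mho|\Pi|\,|Y|^3 .
\]
The embedding $H^1(\mho)\subset L^4(\mho)$, applied to $|Y|^2$, gives
\[
\int_\mho|F|\,|Y|^3\le|F|_2|Y|_4\big||Y|^2\big|_4\le C|F|_2|Y|_4\big(|Y|_4^2+J\big).
\]
The embedding $W^{1,1}(M)\subset L^2(M)$, applied to $|Y|^3$ on each slice, gives
\begin{align*}
\int_\mho|\Pi|\,|Y|^3\le|\Pi|_2\int_{-1}^0\big||Y|^3\big|_{L^2(M)}dz
&\le C|\Pi|_2\int_\mho|Y|^2\big(|Y|+|\nabla Y|\big)\\
&\le C\big(\|Y\|_1+J\big)|Y|_4^2\|Y\|_1 .
\end{align*}
By Young's inequality, $\frac{d}{dt}|Y|_4^4+J^2\le Cg\,(1+|Y|_4^4)$. Gronwall's inequality and \eqref{g} yield
\begin{equation}\label{J}
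\int_s^tJ^2\,dr\le K .
\end{equation}

\subsubsection{$H^1$ estimates}

First test \eqref{forced} with $\Lambda Y=-Y_{zz}\in\cH$. By \eqref{cancel} with $\psi=|Y_z|^2$,
\[
\langle b(Y,Y),Y_{zz}\rangle=\langle u\cdot\nabla Y,Y_{zz}\rangle-\langle u\cdot\nabla Y_z,Y_z\rangle\le2J\,|DY_z|_2 .
\]
With \eqref{vert} and Young's inequality, this gives
\[
\frac{d}{dt}\langle\Lambda Y,Y\rangle+|DY_z|_2^2\le\big(|F|_2+2J\big)^2 .
\]
Integrating and using \eqref{g}, \eqref{J} and \eqref{vert}, we get $\sup_{[s,t]}|Y_z|_2^2+\int_s^t|DY_z|_2^2\,dr\le K$. Hence, by \eqref{lady},
\begin{equation}\label{Yz}
\int_s^t|Y_z|_*^4\,dr\le K .
\end{equation}

Finally test \eqref{forced} with $AY$, that is, apply \eqref{maxreg}. By \eqref{b1} and \eqref{lady},
\[
|b(Y,Y)|_2^2\le2J^2+2|w(u)Y_z|_2^2\le2J^2+C\|Y\|_1\|Y\|_2|Y_z|_*^2 .
\]
Therefore
\[
\frac{d}{dt}\|Y\|_1^2+\frac12\|Y\|_2^2\le C\big(g+J^2\big)+C|Y_z|_*^4\|Y\|_1^2 .
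\]
By \eqref{g}, \eqref{J}, \eqref{Yz} and Gronwall's inequality, $\sup_{[s,t]}\|Y\|_1^2+\int_s^t\|Y\|_2^2\,dr\le K$. In view of \eqref{lady}, this proves \eqref{H1}.\qed

\end{document}
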